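# The heavy quark limit of the rainbow quark propagator with an asymptotically free gluon tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heavy quark limit of the Landau gauge rainbow Dyson-Schwinger equation without expanding its integrand in the inverse quark mass $m$. For a class of gluon propagators with the one-loop ultraviolet tail, including the Maris-Tandy and Qin-Chang models, we prove that the quark propagator approaches a universal scaling form near the would-be mass shell. This form is finite on the real axis and has conjugate branch points at a distance proportional to $m^\theta\sqrt{\ln m}$ from it, where $\theta=\exp[-1/(2\gamma_m)]$ and $\gamma_m$ is the mass anomalous dimension. For a pure Coulomb tail the relevant scale is $m$ itself.

## I. Introduction

Burden [1] found that his heavy quark reduction [2] of the quark Dyson-Schwinger equation (DSE) is ambiguous when the gluon propagator has a Coulomb tail. He removed the ambiguity by subtracting a term with vanishing angular integral, and observed numerically at $m_R=5$ GeV that the conjugate propagator poles then move further from the timelike axis. The corrected equation still contains the quark mass, and it assumes that the self energy near the mass shell is small compared with that mass. What happens as the mass tends to infinity is left open.

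The purpose of this paper is to carry out that limit, with error estimates, in the covariant equation. We first extend Burden's subtraction to an arbitrary gluon propagator. We then continue the solution from spacelike momenta to the vicinity of the mass shell, both for a running coupling (Section III) and for Burden's own model (Section IV). In neither case does the propagator settle down to a function of a residual momentum of fixed size. We begin by setting out the equation.

## II. Dyson-Schwinger equation

We use the Euclidean metric and write
$$
S^{-1}=i\gamma\cdot p\,A+B,\qquad S=-i\gamma\cdot p\,\sigma_V+\sigma_S .
$$
In Landau gauge and rainbow approximation the self energies are
$$
\Sigma_B=4\int\!\frac{d^4q}{(2\pi)^4}\,\Delta(k^2)\,\sigma_S(q^2),\qquad
p_\mu\Sigma_A=\frac43\int\!\frac{d^4q}{(2\pi)^4}\,T_{\mu\nu}(k)\,q_\nu\sigma_V(q^2),
\tag{2.1}
$$
where $k=p-q$ and $T_{\mu\nu}=(\delta_{\mu\nu}+2k_\mu k_\nu/k^2)\Delta$. As in Refs. [3,4], the vertex renormalisation constant is absorbed into $\Delta$. We renormalise at the origin,
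$$
A=1+\Sigma_A(p^2)-\Sigma_A(0),\qquad B=m+\Sigma_B(p^2)-\Sigma_B(0),
\tag{2.2}
$$
with a cutoff on $|q|$ which is removed after the subtraction.

Let $\Lambda$ be the scale of the interaction, and put
$$
\Delta(k^2)=\frac{4\pi^2 g(t)}{k^2},\qquad t=\ln\frac{|k|}{\Lambda}.
$$
We assume that $g$ is real and twice continuously differentiable, with $g'$ and $g''$ integrable. Except in Section IV we also assume
$$
g=\frac{\gamma_m}{2t}+O(t^{-2}),\qquad g',\,g''=O(t^{-2})\qquad(t\to\infty),
\tag{2.3}
$$
with $\gamma_m>0$. The Maris-Tandy [3] and Qin-Chang [4] interactions satisfy these conditions, with $\gamma_m=12/(33-2N_f)$. We need no bound on the infrared strength and no analyticity of $\Delta$.

The angular cancellations identified in Ref. [1] can be performed exactly. Differentiation gives
$$
\partial_\nu T_{\mu\nu}=\partial_\mu\frac{4\pi^2\eta(t)}{k^2},\qquad
\eta(t)=-3\int_0^\infty g'(t+s)\,e^{-2s}ds ,
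\tag{2.4}
$$
because $\eta'-2\eta=3g'$. With the cutoff in place, $q_\nu\sigma_V$ is the gradient of a radial function of compact support. Two integrations by parts therefore replace $T_{\mu\nu}$ in Eq. (2.1) by $4\pi^2\eta\,\delta_{\mu\nu}/k^2$. For constant $g$ we have $\eta=0$, which is Burden's prescription $\lambda=-1$.

Now apply the four-dimensional Laplacian $\Box$ in $p$. The flux of $\nabla(g/k^2)$ through the sphere $|k|=\Lambda e^t$ is $2\pi^2(g'-2g)$, and similarly for $\eta$. Hence
$$
\Box B=-\nu_B*\sigma_S,\qquad \Box(p_\mu A)=-\nu_A*(p_\mu\sigma_V),
\tag{2.5}
$$
where $\nu_B$ and $\nu_A$ are the finite, rotationally invariant, signed measures defined by
$$
\nu_B(|k|\le\Lambda e^t)=4g-2g',\qquad \nu_A(|k|\le\Lambda e^t)=-2g'.
\tag{2.6}
$$

Set $p^2=-E^2$. From now on $A$ and $B$ are regarded as even functions of $E$, and primes on them denote $d/dE$. Evaluating Eq. (2.5) at $p=(\mathbf 0,iE)$ gives
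$$
(E^3B')'=E^3R_B,\qquad (E^5A')'=E^4R_A,
\tag{2.7}
$$
with $R_B=\nu_B*\sigma_S$ and $R_A=-i\,\nu_A*(p_4\sigma_V)$.

The subtracted self energies are obtained by integrating Eq. (2.7) twice from the origin. Since the measures are finite, dominated convergence removes the cutoff whenever $S$ is bounded at real momenta. Thus Eq. (2.7), with regularity at $E=0$, $A(0)=1$ and $B(0)=m$, is the renormalised DSE.

The gluon momentum will always be real. The equation then closes on each tube $\mathcal T_P=\{p\in\mathbb C^4:|\mathrm{Im}\,p|<P\}$. This tube corresponds to the strip $|\mathrm{Re}\,E|<P$, which is the usual parabola in the $p^2$ plane.

## III. The heavy quark limit

Define
$$
F(E)=B-EA,\qquad \sigma_Q=\frac1F=\sigma_S+E\sigma_V .
\tag{3.1}
$$
Near $E=m_R$ this is the heavy quark propagator of Ref. [1], with $iK\simeq m_R-E$. Equation (2.7) gives the exact relations
$$
F''=R_B-R_A-\frac{3B'}{E}+3A',\qquad 2\sigma_S=\frac1{F(E)}+\frac1{F(-E)} .
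\tag{3.2}
$$

To see what to expect, suppose that only gluon momenta below $F$ matter in the convolutions. Then $F''\simeq2g/F$, with $g$ evaluated at the scale $F$, and
$$
F'^{\,2}\simeq1-4\int_F^m g\,\frac{dk}{k}\simeq1-2\gamma_m\ln\frac{\ln(m/\Lambda)}{\ln(F/\Lambda)} .
\tag{3.3}
$$
The slope vanishes when $\ln(F/\Lambda)=\theta L$, where
$$
L=\ln\frac m\Lambda,\qquad \theta=e^{-1/(2\gamma_m)} .
$$
So $F$ should turn around long before it falls to the scale $\Lambda$.

The shape of the turn is described by the solution of $\Phi''=\pi/(2\Phi)$ with $\Phi(0)=1$ and $\Phi'(0)=0$. This is
$$
\Phi(w)=e^{u^2},\qquad w=\operatorname{erfi}u=\frac2{\sqrt\pi}\int_0^u e^{s^2}ds,\qquad \Phi'=\sqrt\pi\,u .
\tag{3.4}
$$
The entire function $\operatorname{erfi}$ has no critical points, and its only finite asymptotic values are $\pm i$. Hence $\Phi$ is analytic and nonzero in the plane cut along the imaginary axis from $\pm i$ to $\pm i\infty$. The large-$u$ expansion of $\operatorname{erfi}$ gives the behaviour at the branch points,
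$$
|\Phi|\sim|w\mp i|\,\Big(\pi\ln\frac1{|w\mp i|}\Big)^{1/2}\qquad (w\to\pm i).
\tag{3.5}
$$

Our main result is the following.

**Theorem.** *Assume Eq. (2.3). For large $m$, iteration of the DSE from the bare propagator converges at spacelike momenta. There are real numbers $M$, $F_0$ and $\Gamma$, satisfying*
$$
C^{-1}\le\frac{F_0}{\Lambda^{1-\theta}m^\theta}\le C,\qquad
\Gamma=F_0\sqrt{\frac{\pi\theta L}{2\gamma_m}},\qquad
M=m\,[1+O(1/L)],
\tag{3.6}
$$
*with $C$ independent of $m$, such that this solution has two properties.*

*(a) For each $\epsilon>0$ and all sufficiently large $m$, the propagator is analytic in the strip $|\mathrm{Re}\,E|<M-\epsilon\Gamma$, and $|\sigma_Q|\le C_\epsilon/F_0$ there.*

*(b) Uniformly on compact subsets of $\mathrm{Re}\,w>0$,*
$$
\sigma_Q(M-\Gamma w)=\frac1{F_0}\left[\frac1{\Phi(w)}+O\!\left(\frac{\ln L}{L}\right)\right].
\tag{3.7}
$$

The rest of this section is the proof; the argument leading to Eq. (3.3) is not used. We choose units with $m=1$, so that $\Lambda=e^{-L}$.

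### A. Three preliminary facts

These are established in the Appendices.

**(I) Starting solution.** For large $L$ the iteration converges in $\mathcal T_{3/4}$. The solution is real for real $E$, and
$$
|A-1|+|EA'|+|B'|\le C/L .
$$

**(II) Continuation.** If a solution has $S$ and $\nabla S^{-1}$ bounded in $\mathcal T_P$, it continues to a slightly larger tube in which both remain bounded.

**(III) Local form.** Let $\frac12\le P\le2$, $\Lambda e^{\theta L/2}\le f\le1$ and $L^{-1/2}\le\zeta\le1$. Suppose that $|\nabla S^{-1}|\le N$ in $\mathcal T_P$, and that $|F(E)|\ge a(f+\zeta|\mathrm{Im}\,E|)$ for $|\mathrm{Re}\,E|\le P$. Then for $\frac12\le\mathrm{Re}\,E\le P$,
$$
|R_B-4g_f\,\sigma_S|+|R_A|\le C_{a,N}\,\frac{1+|\ln\zeta|}{L^2f},\qquad g_f=g\big(\ln(f/\Lambda)\big).
\tag{3.8}
$$

### B. The approach to the mass shell

For real $P\ge\frac12$ put
$$
f=F(P),\qquad z=-F'(P),\qquad t=L+\ln f,\qquad \zeta^2=2\gamma_m\ln\frac{t}{\theta L}=1+2\gamma_m\ln\frac tL .
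$$
We shall choose large constants $N$ and $Q$, in that order, and then take $L$ large. Constants written $C$ are independent of $N$ and $Q$, while $C_N$ may depend on $N$.

We claim that, for as long as $\zeta^2\ge Q/L$, the solution exists and satisfies the following on the whole line $E=P+iy$:
$$
|F|\ge\tfrac14(f+\zeta|y|),\qquad
-\mathrm{Re}\,F'\ge\tfrac12\zeta,\qquad
|B'|+|EA'|\le\frac NL(1+|\ln f|).
\tag{3.9}
$$
By (I), these hold at $P=\frac12$ with room to spare. We assume them on all lines up to a given one, and show that they can be improved.

The second inequality makes $f$ and $\zeta$ decrease with $P$, and gives $|dP|\le2f\,|dt|/\zeta$. Also $\zeta^2\ge2\gamma_m(t-\theta L)/L$. Integrating from $P=\frac12$, we obtain
$$
\int\frac{dP}f\le C|\ln f|,\qquad
\int(1+|\ln\zeta|)\frac{dP}f\le CL,\qquad
\int(1+|\ln f|)\,dP\le C .
\tag{3.10}
$$
For the last bound, note that $\zeta$ is small only where $f$ is exponentially small in $L$.

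The third inequality of Eq. (3.9) now yields
$$
|A-1|\le C_N/L,\qquad |B-1|\le C_N(1+|E|)/L
\tag{3.11}
$$
throughout the strip. In particular $P<2$, since $f>0$, and $|F(-E)|\ge\frac12|1+E|$ for $\mathrm{Re}\,E\ge0$. The hypotheses of (III) therefore hold with $a=\frac14$. The gradient bound follows from the equivalence of norms in Appendix A.

*The third inequality.* For large $L$, Eq. (3.8) gives $|R_B|+|R_A|\le C/(Lf)$. Integrate Eq. (2.7) at fixed $y$, along which path $|E|$ increases. By (I) and Eq. (3.10),
$$
|B'|+|EA'|\le C(1+|\ln f|)/L .
$$
This is an improvement if we fix $N>2C$.

*The real axis.* Equations (3.2) and (3.8) give
$$
F''=\frac{2g_f}{F}+r,\qquad
|r|\le C_N\left[\frac{1+|\ln\zeta|}{L^2f}+\frac{1+|\ln f|}{L}\right],
\tag{3.12}
$$
uniformly in $y$. By Eq. (3.10), the integral over $P$ of this bound is at most $C_N/L$. On the real axis,
$$
\frac{d}{dP}(z^2-\zeta^2)=-2z\left(F''-\frac{\gamma_m}{tf}\right).
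$$
Here $z\le C_N$ and $2g_f=\gamma_m/t+O(L^{-2})$. Hence
$$
|z^2-\zeta^2|\le C_N/L .
\tag{3.13}
$$

*The first two inequalities.* On each line, Eq. (3.12) gives $|F''|\le C_N/(Lf)$. Let $s$ be the infimum of $-\mathrm{Re}\,F'$ on the line. Taylor's theorem in $y$ gives $\mathrm{Re}\,F\ge f-C_Ny^2/(Lf)$, and also $|\mathrm{Im}\,F|\ge s|y|$. Using $(\mathrm{Re}\,F)^2\ge2f\,\mathrm{Re}\,F-f^2$, we find
$$
|F|^2\ge f^2+(s^2-C_N/L)\,y^2 .
\tag{3.14}
$$
Since $s^2\ge\zeta^2/4\ge Q/(4L)$, a large $Q$ ensures that $|F|\ge f$ on every line so far.

It follows that $\mathrm{Re}(2g_f/F)$ is nowhere larger than on the real axis. Integrate Eq. (3.12) from $P=\frac12$, where $F'=-1+O(1/L)$, once at height $y$ and once at height zero. Comparing the two results gives $s\ge z-C_N/L$.

By Eq. (3.13), we then have $s\ge\frac34\zeta$ for large $Q$. Inserting this in Eq. (3.14) gives $|F|\ge\frac12(f+\zeta|y|)$. All three inequalities have thus been improved.

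By (II) the solution continues past the line considered. Cauchy's estimates show that the quantities in Eq. (3.9) are continuous in $P$, uniformly in $y$, so the inequalities persist a little further. As $P<2$, the process can end only at a point $P_Q$ where $\zeta^2=Q/L$. This proves the claim.

At that point $t=\theta L+O(1)$. Writing $\asymp$ for equality up to constant factors, we have
$$
f_Q\asymp\Lambda e^{\theta L},\qquad z_Q^2\asymp1/L,\qquad P_Q=1+O(1/L).
\tag{3.15}
$$

### C. The scaling region

The constants $N$ and $Q$ are now fixed. Put $\beta=\gamma_m/(\theta L)$ and $u_Q=z_Q/\sqrt{2\beta}$, so that $u_Q\asymp1$. Define
$$
F_0=f_Q\,e^{-u_Q^2},\qquad \Gamma=F_0\sqrt{\frac{\pi}{2\beta}},\qquad
w_Q=\operatorname{erfi}u_Q,\qquad M=P_Q+\Gamma w_Q .
$$
These numbers satisfy Eq. (3.6). They have been chosen so that $\psi(w)=F(M-\Gamma w)/F_0$ and its first derivative agree with those of $\Phi$ at $w_Q$. With $v=\mathrm{Im}\,w$, Eq. (3.9) gives $|\psi|\ge c(1+|v|)$ on the line $\mathrm{Re}\,w=w_Q$, for some fixed $c>0$.

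It remains to cross the slab $\epsilon\le\mathrm{Re}\,w\le w_Q$. Suppose that, on the part crossed so far,
$$
|\psi|\ge a(1+|v|),\qquad |B'|+|EA'|\le4N,
\tag{3.16}
$$
where $a$ is a small constant to be chosen.

The slab is exponentially thin in $E$, so bounds of the form (3.11) persist. We may therefore apply (III) with $f=F_0$ and $\zeta=L^{-1/2}$. By Eq. (2.7), $|B'|+|EA'|$ changes across the slab by $O(\Gamma/LF_0)=O(L^{-1/2})$. It was at most $2N$ at $P_Q$, so the second bound in Eq. (3.16) is improved.

Since $2g_{F_0}=\beta\,[1+O(1/L)]$, Eqs. (3.2) and (3.8) give
$$
\psi''=\frac{\pi}{2\psi}+O\!\left(\frac{\ln L}L\right).
\tag{3.17}
$$
This holds uniformly on the whole region reached with $\mathrm{Re}\,E\ge\frac12$. The constant in the error term may depend on $a$.

Consider first large $|v|$. Integrating Eq. (3.17) along $\mathrm{Re}\,w=w_Q$ gives
$$
|\psi'(w_Q+iv)|\le C+C\ln(1+|v|)+o(1)\,|v|,
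$$
with $C$ independent of $a$ and $o(1)\to0$ as $L\to\infty$. Along a horizontal line we have $|\psi''|\le2$ for as long as $|\psi|\ge1$. During that time,
$$
|\psi|\ge c(1+|v|)-w_Q\,|\psi'(w_Q+iv)|-w_Q^2 .
$$
There is therefore an $R$, independent of $a$, such that $|\psi|\ge\frac12c(1+|v|)\ge2$ across the slab whenever $|v|\ge R$.

For $|v|\le R$, both $1/\psi$ and $1/\Phi$ are bounded. Hence $|\psi''-\Phi''|\le C_a|\psi-\Phi|+O(\ln L/L)$. Gronwall's inequality along segments from $w_Q$ gives
$$
\psi=\Phi+O(\ln L/L).
\tag{3.18}
$$

Choose $a\le c/4$ so small that $|\Phi|\ge4a(1+R)$ on the rectangle $\epsilon\le\mathrm{Re}\,w\le w_Q$, $|v|\le R$. For large $L$ we then have $|\psi|\ge2a(1+|v|)$ everywhere on the part of the slab reached. Both bounds in Eq. (3.16) are improved, and (II) carries the solution across the slab. This proves (a).

The argument for Eq. (3.18) now applies on any compact convex subset of $\mathrm{Re}\,w>0$ containing $w_Q$. This proves (b) and completes the proof.

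## IV. Comment on the Coulomb tail

In the smeared Frank-Roberts model of Ref. [1], $g$ tends to $d=4/9$ at a Gaussian rate in $|k|$. We again set $m=1$, and hold the ratio of the model's two scales fixed. The measures $\nu_B$ and $\nu_A$ have total masses $4d$ and $0$, and they shrink to the origin as $m_t/m\to0$. The limiting system is $A=1$ and $B=b$, where
$$
(E^3b')'=\frac{4d\,E^3\,b}{b^2-E^2},\qquad b(0)=1 .
\tag{4.1}
$$
This is the equation of quenched rainbow QED studied in Refs. [5–7].

Its solution has no real mass shell, as Fukuda and Kugo found [5]. Indeed, $b'>0$ while $b>E>0$. If $b-E$ first vanished at $E_0$, we would have $b-E\le E_0-E$. Equation (4.1) would then force $b'\to+\infty$ at $E_0$, which is incompatible with $b-E\to0$.

On the spacelike axis, the bound $|b/(b^2+p^2)|\le1/(2|p|)$ shows that $b'$ is bounded. Let $s=\limsup|b/E|$ along this axis. Integrating Eq. (4.1) gives $s\le\limsup|b'|\le4ds/3$. As $4d/3<1$, both $b/E$ and $b'$ tend to zero. Integrating horizontally shows that the same is true far up any fixed strip.

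There are consequently closed strips $|\mathrm{Re}\,E|\le\rho$, with $\rho>0$, on which $b$ is analytic and $b^2\ne E^2$. On any such strip we claim that, for large $m$, the full DSE has a solution satisfying
$$
\sigma_Q(E)=\frac1m\left[\frac1{b(E/m)-E/m}+O\!\left(\frac{m_t}m\right)\right],
\tag{4.2}
$$
where we have restored the units.

To prove this, use the Banach space of Appendix A on $\mathcal T_\rho$. Near the limiting solution, $|\nabla S|\le C\langle p\rangle^{-2}$. Replacing each measure by its total mass at the origin therefore changes $R_A$ and $R_B$ by at most
$$
C\langle p\rangle^{-2}\int|k|(1+|k|)^2\,d|\nu|=O(m_t/m)\,\langle p\rangle^{-2}.
$$
The same estimate applies to differences of two propagators. So the iteration map differs from its limit by $O(m_t/m)$, both in norm and in Lipschitz constant.

The linearised limiting system is triangular, with the identity as its $A$ block. Its $B$ block is
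$$
\delta B'\mapsto\delta B'+\frac{4d}{E^3}\int_0^E s^3\,\frac{b^2+s^2}{(b^2-s^2)^2}\,\delta B(s)\,ds .
$$
On bounded sets this is a Volterra operator. For large $|E|$ the integral term is at most $[4d/3+o(1)]\sup_{|s|\le|E|}|\delta B'(s)|$. The block therefore has a bounded inverse, and the implicit function theorem gives Eq. (4.2).

In these strips the infrared part of the gluon propagator drops out altogether, and $\sigma_Q$ is of order $1/m$. The term linear in $K\ln m_R$ noted in Ref. [2] is the first sign of this behaviour.

## V. Conclusions

We have obtained the heavy quark limit of the rainbow DSE in Landau gauge directly from the covariant equation. With the one-loop tail, the limit is the scaling form (3.7), whose branch points lie at
$$
E=M\pm i\Gamma,\qquad \Gamma\asymp\Lambda\left(\frac m\Lambda\right)^{\theta}\sqrt{\ln\frac m\Lambda}.
$$
The exponent is $\theta=e^{-9/8}\approx0.32$ for $N_f=3$ and $\theta=e^{-25/24}\approx0.35$ for $N_f=4$. Neither the exponent nor the function $\Phi$ depends on the infrared part of the interaction.

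The displacement of the poles seen in Ref. [1] thus has a definite asymptotic counterpart, which grows without bound. The renormalisation condition $\sigma_Q(\kappa)=1/i\kappa$ of Ref. [2], with $\kappa$ fixed, cannot be met anywhere in the strip of the theorem, because $\sigma_Q=O(m^{-\theta})$ there. Choosing $m_R$ beyond the strip places the two peaks of Eq. (3.7) inside the half plane on which the heavy quark equation is posed.

Several ingredients are known. The use of a differential equation to locate the singularities of a rainbow propagator goes back to Refs. [5–7]. Jakovác and Mati [8] reduced the rainbow equation of the fixed-coupling Bloch-Nordsieck model to the differential equation obeyed by $\Phi$. They solved it implicitly and noted that the propagator is finite on the mass shell. What is new here is the proof that this function governs the covariant, nonlocal equation with a running coupling, together with the scales (3.6) and the domain of analyticity.

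For the QCD models, the mass dependence of the singularities has been studied numerically [9–11]. In particular, Souchlas [9] observed that the conjugate singularities in the $p^2$ plane move further apart between the charm and bottom masses. Roberts [12] has given existence results at spacelike momenta by fixed point methods. We know of no earlier derivation of the exponent $\theta$.

Our result has three limitations. The corrections decrease only logarithmically, so we make no quantitative claim at $m=5$ GeV. The constant factor in $F_0$ is bounded but not evaluated. Finally, the branch points are those of the limiting function. By Eq. (3.5), $F_0|\sigma_Q|$ becomes arbitrarily large near $M\pm i\Gamma$, but we have not determined the structure at finite $m$ within a distance $o(\Gamma)$ of the line $\mathrm{Re}\,E=M$, or beyond it.

We regard the fractional power as a property of the bare vertex rather than of QCD. In the abelian static theory the propagator exponentiates [13]. At leading logarithmic order the right-hand side of Eq. (3.3) is then replaced by $\exp(-4\int g\,dk/k)$, which never vanishes. The rainbow approximation keeps only the first two terms of this exponential. This interpretation is consistent with recent light quark studies in which a fuller vertex replaces the conjugate poles by real ones [14].

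## Appendix A: The starting solution

We first record some geometry. Let $q\in\mathcal T_P$ and $q^2=-E_q^2$. The real and imaginary parts of this equation are
$$
(\mathrm{Im}E_q)^2-(\mathrm{Re}E_q)^2=|\mathrm{Re}\,q|^2-|\mathrm{Im}\,q|^2,\qquad
\mathrm{Re}E_q\,\mathrm{Im}E_q=-\mathrm{Re}\,q\cdot\mathrm{Im}\,q .
$$
They imply
$$
|\mathrm{Re}E_q|\le|\mathrm{Im}\,q|,\qquad |q|^2\le|E_q|^2+2P^2 .
\tag{A.1}
$$
If $\mathrm{Im}\,q$ is nonzero and lies along the fourth axis, they also imply $|\mathrm{Im}E_q|\ge|\mathrm{Re}\,q_4|$.

For $X=i\gamma\cdot p\,\delta A+\delta B$, the norm $\|X\|=\sup_{\mathcal T_P}|\nabla X|$ is equivalent to the supremum over the strip of $|\delta A|+|E\,\delta A'|+|\delta B'|$. One direction follows by taking $p$ on the fourth axis. The other follows from Eq. (A.1), using the maximum principle near $E=0$ for the analytic functions $\delta A'/E$ and $\delta B'/E$.

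Next we estimate the convolutions. Let $\nu$ be either measure in Eq. (2.6), and let $t_\ell=\ln(\ell/\Lambda)\ge1$. By Eq. (2.3), $\int_{|k|\le\ell}|k|\,d|\nu|\le C\ell/t_\ell^2$. For $|k|>\ell$, the radial density of $|\nu|$ with respect to $d|k|/|k|$ is at most $C/t_\ell^2$. Therefore
$$
\big|\nu*\varphi(p)-\nu(|k|\le\ell)\,\varphi(p)\big|
\le\frac C{t_\ell^2}\left[\ell\sup_{|k|\le\ell}|\nabla\varphi(p-k)|+\int_\ell^\infty\frac{d|k|}{|k|}\,\overline{|\varphi(p-k)|}\right],
\tag{A.2}
$$
where the bar denotes the average over directions of $k$.

To prove (I), let $X=S^{-1}-i\gamma\cdot p-1$ range over a small ball in the Banach space of analytic functions of the above form on $\mathcal T_{3/4}$, with $\delta A(0)=\delta B(0)=0$. Write $\langle p\rangle=1+|\mathrm{Re}\,p|$. Since $\mathrm{Re}(p^2+1)\ge|\mathrm{Re}\,p|^2+7/16$, we have
$$
|S|\le C\langle p\rangle^{-1},\qquad |\nabla S|\le C\langle p\rangle^{-2}.
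$$
The difference of two such propagators obeys the same bounds with an extra factor $\|X_1-X_2\|$.

The directional average of $\langle p-k\rangle^{-1}$ is at most $1/|k|$. This follows from the Cauchy-Schwarz inequality, since the average of $|\mathrm{Re}\,p-k|^{-2}$ is at most $|k|^{-2}$. Taking $\ell=\langle p\rangle/2$ in Eq. (A.2) gives
$$
|R_B|\le\frac C{L\langle p\rangle},\qquad |R_A|\le\frac C{(L+\ln\langle p\rangle)^2\,\langle p\rangle}.
$$
Integrating Eq. (2.7) along rays from the origin gives $|B'|\le C/L$ and $|A'|\le C\langle p\rangle^{-1}(L+\ln\langle p\rangle)^{-2}$. Hence $|A-1|\le C/L$.

The iteration map therefore has norm and Lipschitz constant $O(1/L)$ on the ball, and it preserves reality. The contraction principle proves (I), with uniqueness in the ball.

## Appendix B: Continuation

Put $U=S^{-1}$. Equation (2.5) reads $\Box U=\mathcal MU^{-1}$, where $\mathcal M$ convolves the scalar and vector parts of a matrix with $-\nu_B$ and $\nu_A$ respectively. This operator is bounded in the supremum norm on every tube.

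Let $H_\tau=e^{\tau\Box}$ be convolution with the Gaussian $G_\tau(k)=(4\pi\tau)^{-2}e^{-k^2/4\tau}$. On $\mathcal T_P$,
$$
U=W-\int_0^\delta H_\tau\,\mathcal MU^{-1}\,d\tau,\qquad W=H_\delta U .
\tag{B.1}
$$
The function $W$ is entire, because $U$ grows at most linearly at real momenta.

Any $p\in\mathcal T_{P+\delta}$ can be written $p_0+ih$, with $p_0\in\mathcal T_P$ and $h$ real, $|h|\le\delta$. Shifting the contour gives
$$
W(p)=\int G_\delta(k+ih)\,U(p_0-k)\,d^4k .
$$
This kernel has integral one and modulus at most $e^{\delta/4}G_\delta(k)$. Hence $|W(p)-U(p_0)|\le C\sqrt\delta$, and $\nabla W$ is bounded.

For small $\delta$, it follows that $(W+Y)^{-1}$ is uniformly bounded and Lipschitz for $Y$ in a fixed small ball of bounded analytic functions. The map
$$
Y\mapsto-\int_0^\delta H_\tau\,\mathcal M(W+Y)^{-1}d\tau
$$
is then a contraction of that ball, on both $\mathcal T_P$ and $\mathcal T_{P+\delta}$.

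By Eq. (B.1), its fixed point on $\mathcal T_P$ is $U-W$. The fixed point on the larger tube therefore continues $U$. The DSE and the covariant form of $U$ persist by the identity theorem, and Cauchy's estimate bounds $\nabla Y$ on $\mathcal T_{P+\delta/2}$. This proves (II).

## Appendix C: The local form

Let $p=(\mathbf 0,iE)$, with $\frac12\le\mathrm{Re}\,E\le P$ and $\mathrm{Im}\,E=y$, and let $q=p-k$. By Appendix A, $E_q$ lies in the strip and $|\mathrm{Im}E_q|\ge|y+k_4|$.

If $|E_q|\ge\frac14$, Eq. (A.1) gives $|S(q)|\le C(|F(E_q)|^{-1}+|F(-E_q)|^{-1})$. If $|E_q|<\frac14$, then $q$ is bounded, and so is $S(q)$ by (I). In either case the hypotheses of (III) give
$$
|S(q)|\le\frac C{f+\zeta|y+k_4|},\qquad |\nabla S(q)|\le|S|^2\,|\nabla S^{-1}|\le\frac C{f^2}.
$$

On a sphere of radius $|k|$, the component $k_4$ has probability density at most $2/(\pi|k|)$. Therefore
$$
\overline{|S(p-k)|}\le\frac{C}{\zeta|k|}\ln\!\left(1+\frac{\zeta|k|}f\right).
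$$
Use Eq. (A.2) with $\ell=f$, for which $t_\ell\ge\theta L/2$. Its right-hand side is at most
$$
\frac C{L^2f}\left[1+\int_\zeta^\infty\frac{\ln(1+s)}{s^2}\,ds\right]\le C\,\frac{1+|\ln\zeta|}{L^2f}.
$$
Finally, $\nu_B(|k|\le f)=4g_f+O(L^{-2})$ and $\nu_A(|k|\le f)=O(L^{-2})$, while $|S|\le C/f$. This proves Eq. (3.8).

## References

[1] C. J. Burden, *The effect of the ultraviolet part of the gluon propagator on the heavy quark propagator*, hep-ph/9807438.

[2] C. J. Burden, Phys. Rev. D **57**, 276 (1998), hep-ph/9702411.

[3] P. Maris and P. C. Tandy, Phys. Rev. C **60**, 055214 (1999).

[4] S.-x. Qin, L. Chang, Y.-x. Liu, C. D. Roberts and D. J. Wilson, Phys. Rev. C **84**, 042202 (2011).

[5] R. Fukuda and T. Kugo, Nucl. Phys. B **117**, 250 (1976).

[6] D. Atkinson and D. W. E. Blatt, Nucl. Phys. B **151**, 342 (1979).

[7] P. Maris, Phys. Rev. D **50**, 4189 (1994).

[8] A. Jakovác and P. Mati, *Resummations in the Bloch-Nordsieck model*, arXiv:1112.3476.

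[9] N. Souchlas, *Infrared and ultraviolet QCD dynamics with quark mass for J=0,1 mesons*, arXiv:1006.0942.

[10] S. M. Dorkin, L. P. Kaptari, T. Hilger and B. Kämpfer, *Analytical properties of the quark propagator from truncated Dyson-Schwinger equation in complex Euclidean space*, arXiv:1312.2721.

[11] A. Windisch, *The analytic properties of the quark propagator from an effective infrared interaction model*, arXiv:1612.06002.

[12] A. Roberts, *Existence of decreasing Nambu solutions to the rainbow-ladder gap equation of QCD by cone compression*, arXiv:2601.11752.

[13] A. Grozin, *Introduction to effective field theories. 3. Bloch-Nordsieck effective theory, HQET*, arXiv:1305.4245.

[14] R. Alkofer, M. N. Ferreira, A. S. Miramontes, J. M. Morgado and J. Papavassiliou, *Real poles with opposite-sign residues in the non-perturbative quark propagator*, arXiv:2606.28212.
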